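\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Condorcet Cycles in Obviously Strategy-Proof Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1em}
\begin{abstract}
\small\noindent
Liu and Zeng proved that a rich preference domain admits an efficient, individually rational and obviously strategy-proof exchange rule satisfying Equity under Unanimous Acclaims (EUA) if and only if the domain is single-peaked. We give a short, self-contained proof of their theorem. It rests on two observations. First, individual rationality, obvious strategy-proofness and EUA leave no room for a Condorcet cycle in the domain, as one profile and its two rotations show. Second, a rich domain without Condorcet cycles is single-peaked. Neither observation involves efficiency, so the restriction to single-peaked preferences is necessary even for inefficient rules.
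\end{abstract}

{\centering\section{Introduction}\label{sec:introduction}}

A mechanism is easier to use when participants can see at a glance that honest play is in their interest. \citet{L2017} formalized this requirement as obvious strategy-proofness. The requirement is demanding, and a designer who adopts it needs to know which environments can support it. This paper concerns that question for the exchange of indivisible objects.

In the exchange model of \citet{SS1974} with unrestricted strict preferences, Gale's Top Trading Cycles (TTC) is the only efficient, individually rational and strategy-proof rule \citep{M1994}. With three or more agents it is not obviously strategy-proof \citep{L2017}. \citet{B2019} found a way out: when preferences are single-peaked, her Crawler is efficient, individually rational and obviously strategy-proof.

\citet{LZ2025} showed that this preference restriction cannot be avoided once a little fairness is required. Their axiom, Equity under Unanimous Acclaims (EUA), says that a trader whose object is the first choice of all other traders must obtain her own first choice among the traded objects. Their main theorem states that a rich domain admits an efficient, individually rational and obviously strategy-proof rule satisfying EUA exactly when it is single-peaked.

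Their proof of necessity, the only one we know of, takes five lemmas. It computes the rule at five profiles, using all of efficiency, individual rationality, strategy-proofness and EUA. It then prunes an implementing game and rules out each of three possible first movers. To pass from triples of objects to the whole domain, it shows that a certain ternary relation is transitive, that a graph on the objects is a tree, and finally that the tree is a line.

We replace that argument by two short lemmas, linked by the classical notion of a Condorcet cycle.

First, Lemma~\ref{lem:cycle} shows that the domain contains no Condorcet cycle. The three preferences of a cycle yield three profiles that are rotations of one another. EUA and individual rationality determine their allocations in a single calculation, and the game cannot separate them without violating obvious dominance. No auxiliary profile, pruning or efficiency argument is needed.

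Second, Lemma~\ref{lem:domain} shows that a rich domain without Condorcet cycles is single-peaked. A rich domain contains two opposite preferences, and we take one of them as the underlying order from the start. Every path of connected objects turns out to be monotone in this order, which makes the ternary relation and the tree unnecessary.

For sufficiency we use Crawler, as Liu and Zeng do. They quote Bade's theorem and deduce EUA from a general property of strategy-proof rules. We check all four axioms directly, so the proof relies on no outside result.

Several ingredients come from earlier work. Crawler, its implementation and its properties other than EUA are due to \citet{B2019}. The way to refute obvious strategy-proofness by examining the first move that separates a few profiles is that of \citet[Proposition~5]{L2017}; see also \citet{AG2018}. From \citet{LZ2025} we keep the reduction to three active agents and the intermediate goal of a never-bottom condition \citep{S1966} on connected triples. Lemma~\ref{lem:domain} is close in spirit to the characterization of single-peakedness by \citet{P2018}, whose notion of connectedness is different. Our contribution is the cyclic obstruction, the monotone-path argument and the direct verification of EUA.

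Section~\ref{sec:model} sets up the model, and Section~\ref{sec:fairness} recalls EUA. Section~\ref{sec:cost} states and discusses the theorem, and Section~\ref{sec:conclusion} closes the paper. The Appendix contains the complete proof.

{\centering\section{Model and Preliminaries}\label{sec:model}}

We use the model of \citet{LZ2025}. The agents are $N=\{1,\dots,n\}$ with $n\geq 3$, the objects are $O=\{o_1,\dots,o_n\}$, and $o_i$ is the endowment of agent $i$. An \textbf{allocation} is a bijection from $N$ to $O$, and $\mathcal{M}$ denotes the set of allocations. A preference $P_i$ is a strict linear order on $O$, and a \textbf{domain} $\mathcal{D}$ is a set of preferences.

A \textbf{rule} is a map $f:\mathcal{D}^n\to\mathcal{M}$; it gives agent $i$ the object $f_i(P)$ at the profile $P$. The rule is \textbf{efficient} if $f(P)$ is never Pareto dominated at $P$. It is \textbf{individually rational} if no agent ever receives an object that she ranks below her endowment.

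{\centering\subsection{Obvious Strategy-Proofness}}

An extensive game form is a tree of histories with perfect information. One agent moves at each non-terminal history, and each terminal history carries an allocation. A strategy of an agent selects an action wherever she moves, and every strategy profile generates a play that ends in a terminal history. A history is \emph{on the path} of a strategy $s_i$ if it is reached when $i$ uses $s_i$ and the others use suitable strategies.

A strategy $s_i$ is \textbf{obviously dominant} at $P_i$ if the following holds for every strategy $s_i'$ and every history $h$ on the path of both at which they select different actions. Each object that $i$ can receive by continuing from $h$ with $s_i$ is at least as good, under $P_i$, as each object that she can receive by continuing from $h$ with $s_i'$. Here the other agents may behave arbitrarily, and differently in the two continuations.

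\begin{definition}
A rule $f:\mathcal{D}^n\to\mathcal{M}$ is \textbf{obviously strategy-proof} if there are an extensive game form and strategies $\mathcal{S}_i(P_i)$, for $i\in N$ and $P_i\in\mathcal{D}$, such that each $\mathcal{S}_i(P_i)$ is obviously dominant at $P_i$ and, for every $P\in\mathcal{D}^n$, the play of $\big(\mathcal{S}_1(P_1),\dots,\mathcal{S}_n(P_n)\big)$ yields $f(P)$.
\end{definition}

{\centering\subsection{Single-Peaked Preferences and Crawler}\label{subsec:crawler}}

Let $<$ be a linear order on $O$. A preference is \textbf{single-peaked} with respect to $<$ if objects become worse as one moves away from its top object in either direction. A domain is \textbf{single-peaked} if all its members are single-peaked with respect to one common order. The top object lies weakly to one side of any given $y$, so a single-peaked preference has the following property:
\begin{equation}\label{eq:sp}
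\text{if } x<y<z, \text{ then } y \text{ is not the worst of } x,y,z.
\end{equation}

We describe Crawler \citep{B2019} through a game with $n$ rounds. At the start of a round, list the remaining agents as $i_1,\dots,i_q$ in increasing order of their endowments, and list the remaining objects as $x_1<\dots<x_q$. We say that $i_t$ \emph{holds} $x_t$ in this round. The agents are called in the order $i_1,i_2,\dots$. When called, $i_t$ either takes one of $x_1,\dots,x_t$ or passes, except that $i_q$ may not pass. The first agent to take an object leaves with it, and the round ends.

The \emph{greedy} strategy at $P_i$ takes the best remaining object whenever this is allowed, and passes otherwise.\footnote{The term is borrowed from \citet{PT2023}.} \textbf{Crawler} selects the allocation that results when all agents are greedy.

{\centering\section{Merit-Based Fairness}\label{sec:fairness}}

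Fix a profile $P$. As long as some agent ranks her endowment first among the endowments of the agents still present, delete her. The order of deletions is immaterial, because an agent who can be deleted remains so when others leave. The surviving agents and their endowments are called \textbf{active}. A deleted agent prefers to her endowment only objects that were deleted earlier. By induction, an individually rational allocation returns to each deleted agent her endowment, and therefore gives active objects to active agents.

An active agent $i$ is \textbf{unanimously acclaimed} if $o_i$ is the best active object for every other active agent.\footnote{\citet{LZ2025} also ask that exactly two agents own an object that is some active agent's best active object. This is automatic: the two are $i$ and the owner of $i$'s best active object, which differs from $o_i$ because $i$ is active.}

\begin{definition}[\citealp{LZ2025}]
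A rule satisfies \textbf{equity under unanimous acclaims (EUA)} if, at every profile, every unanimously acclaimed agent receives her best active object.
\end{definition}

{\centering\section{The Cost in Admissible Preferences}\label{sec:cost}}

Two conditions on domains are needed to state the theorem. Distinct objects $x$ and $y$ are \emph{connected}, written $x\sim y$, if some preference in $\mathcal{D}$ ranks $x$ first and $y$ second, and another ranks $y$ first and $x$ second. A \emph{path} is a sequence of distinct objects in which consecutive terms are connected. The domain is \textbf{rich} if any two objects are joined by a path and $\mathcal{D}$ contains two preferences that are the reverse of each other.\footnote{Path conditions of this kind were used by \citet{CSS2013} to derive preference restrictions in voting.} In a rich domain, every object is ranked first by some preference.

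The domain contains a \textbf{Condorcet cycle} if there are three objects $x,y,z$ and three preferences in $\mathcal{D}$ that rank them, from best to worst, as
\[
xyz,\qquad yzx,\qquad zxy.
\]
The positions of the other objects are unrestricted.

\begin{theorem}\label{thm:main}
For a rich domain $\mathcal{D}$, the following statements are equivalent.
\begin{itemize}
\item[\rm (i)] $\mathcal{D}$ is single-peaked.
\item[\rm (ii)] Some rule on $\mathcal{D}^n$ satisfies efficiency, individual rationality, obvious strategy-proofness and EUA.
\item[\rm (iii)] Some rule on $\mathcal{D}^n$ satisfies individual rationality, obvious strategy-proofness and EUA.
\item[\rm (iv)] $\mathcal{D}$ contains no Condorcet cycle.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is Theorem~1 of \citet{LZ2025}. Statements (iii) and (iv) are the intermediate steps of our proof, which is given in Appendix~\ref{app:proof}. The ideas are as follows.

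For sufficiency, a greedy agent in Crawler changes her holding one step at a time, and only for the better. This gives individual rationality and obvious dominance. It also protects a unanimously acclaimed agent. While she moves toward the object she wants, her holding is more attractive than that object to every other active agent, so none of them takes it away.

For necessity, a Condorcet cycle lets us build three profiles on three agents. At each profile, two of the agents trade and the third is left with the worst of the three objects. Every agent is left out once, and at another of the profiles she reports differently and gets a better object. Hence no agent can be the first to reveal which of her two preferences she has. Once cycles are excluded, the middle object of a three-object path can never be the worst of the three. Applied to the two reversed preferences, this fact lines up all the objects.

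Two remarks place these steps in context. First, the exclusion of cycles uses little of richness. It needs only that every object be ranked first by some preference. Since TTC is individually rational and satisfies EUA, it fails to be obviously strategy-proof on every such domain that contains a Condorcet cycle. The unrestricted domain, treated by \citet{L2017}, is one example.

Second, \citet{P2018} characterizes single-peakedness by the absence of majority cycles, the presence of two reversed preferences, the requirement that every object be ranked first by some preference, and a connectedness condition. His condition links \emph{preferences} through successive swaps of adjacently ranked objects, whereas richness links \emph{objects}. Joining two reversed preferences by such swaps takes at least $\binom{n}{2}+1$ preferences, while a rich domain may have only $2(n-1)$. The step from (iv) to (i) therefore requires its own argument.

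{\centering\section{Conclusion}\label{sec:conclusion}}

We have reproved the main theorem of \citet{LZ2025} by dividing its necessity part into a statement about incentives and a statement about orders. Individual rationality, obvious strategy-proofness and EUA exclude Condorcet cycles, and richness turns their absence into single-peakedness. Thus the configuration that makes majority voting cycle is also what obstructs fair and obviously strategy-proof exchange on rich domains. Giving up efficiency does not remove the obstruction.

The two other theorems of Liu and Zeng, which concern stronger fairness axioms on the single-peaked domain, are not treated here. A natural next question is which domains without Condorcet cycles admit a rule with the four properties when richness is dropped.

\appendix

{\centering\section*{Appendix}}

{\centering\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}}

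Lemmas~\ref{lem:crawler} and~\ref{lem:eua} give (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is immediate. Lemma~\ref{lem:cycle} gives (iii) $\Rightarrow$ (iv), and Lemma~\ref{lem:domain} gives (iv) $\Rightarrow$ (i).

\medskip
\noindent\textbf{Sufficiency}.
Let $\mathcal{D}$ be single-peaked with respect to $<$, and consider the game of Section~\ref{subsec:crawler}. If $i_s$ takes $x_r$, then each agent $i_t$ with $r\leq t<s$ moves from $x_t$ to $x_{t+1}$, and the other remaining agents keep their holdings. So an agent moves only after passing, and only to the next larger remaining object.

A greedy agent who passes while holding $x_t$ has her best remaining object to the right of $x_t$. By \eqref{eq:sp}, she prefers $x_{t+1}$ to $x_t$, and $x_t$ to each of $x_1,\dots,x_{t-1}$. When she finally leaves, she takes the best remaining object, which is at least as good as her holding. Hence, whatever the others do:
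\begin{quote}
$(\ast)$ \emph{Every move of a greedy agent improves her holding, and her final object is at least as good as every object she has held.}\footnote{\citet{LZ2025} use a similar guarantee for their Designator rule, under the name dynamic individual rationality.}
\end{quote}

\begin{lemma}[\citealp{B2019}]\label{lem:crawler}
Crawler is efficient, individually rational and obviously strategy-proof.
\end{lemma}

\begin{proof}
Each agent takes the best object left by those who departed before her. By induction on the order of departure, an allocation that makes nobody worse off gives every agent the same object. So Crawler is efficient. Each agent initially holds her endowment, so $(\ast)$ gives individual rationality.

Consider a history on the path of a greedy strategy at which another strategy acts differently. If the greedy strategy takes an object, it obtains the best remaining one, and no continuation does better. If it passes while holding $x_t$, the other strategy takes one of $x_1,\dots,x_t$. None of these is better than $x_t$, and by $(\ast)$ the greedy strategy guarantees an object at least as good as $x_t$.
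\end{proof}

\begin{lemma}\label{lem:eua}
Crawler satisfies EUA.
\end{lemma}

\begin{proof}
Let $i$ be unanimously acclaimed, let $o\neq o_i$ be her best active object, and suppose that she does not receive $o$. By individual rationality, she receives an active object, necessarily worse than $o$, and $o$ goes to another active agent $k$. Since $i$ is greedy, $k$ takes $o$ before $i$ leaves. By $(\ast)$, agent $i$ never holds $o$.

Let $y$ be the holding of $i$ in the round in which $k$ takes $o$. If $o_i<o$, then $o_i\leq y<o$, because $i$ moves up one remaining object at a time and never reaches $o$. If $o<o_i$, then \eqref{eq:sp} shows that $i$ prefers $o_i$ to all larger objects, so $y=o_i$ by $(\ast)$. In both cases $y$ equals $o_i$ or lies strictly between $o_i$ and $o$. Agent $k$ prefers $o_i$ to $o$, so by \eqref{eq:sp} she prefers $y$ to $o$. As $y$ still remains, the greedy agent $k$ does not take $o$, a contradiction.
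\end{proof}

\medskip
\noindent\textbf{Necessity}.
The first lemma below contains all the reasoning about rules, and the second concerns preferences alone.

\begin{lemma}\label{lem:cycle}
Suppose that every object is ranked first by some preference in $\mathcal{D}$. If a rule $f:\mathcal{D}^n\to\mathcal{M}$ satisfies individual rationality, obvious strategy-proofness and EUA, then $\mathcal{D}$ contains no Condorcet cycle.
\end{lemma}

\begin{proof}
Suppose otherwise. After renaming the agents, there are $Q^1,Q^2,Q^3\in\mathcal{D}$ with
\[
Q^1:\ o_1\,o_2\,o_3,\qquad Q^2:\ o_2\,o_3\,o_1,\qquad Q^3:\ o_3\,o_1\,o_2 .
\]
Give every agent $\ell>3$ a fixed preference with $o_\ell$ on top, and define three profiles as follows.
\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline\hline
\rule{0mm}{4.5mm}Profile & Agent 1 & Agent 2 & Agent 3 & $f_1$ & $f_2$ & $f_3$\\
\hline
\rule{0mm}{4.5mm}$P^1$ & $Q^2$ & $Q^1$ & $Q^1$ & $o_2$ & $o_1$ & $o_3$\\
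$P^2$ & $Q^2$ & $Q^3$ & $Q^2$ & $o_1$ & $o_3$ & $o_2$\\
$P^3$ & $Q^3$ & $Q^3$ & $Q^1$ & $o_3$ & $o_2$ & $o_1$\\
\hline\hline
\end{tabular}
\end{center}
We verify the allocations shown. At $P^1$, the active agents are exactly $1,2,3$, and agent $1$ is unanimously acclaimed. By EUA she receives $o_2$. Agent $2$ ranks $o_3$ below her endowment, so individual rationality gives her $o_1$. This leaves $o_3$ for agent $3$. The other two rows follow by rotating all indices along $1\to2\to3\to1$.

Take a game form and obviously dominant strategies $\mathcal{S}_i(\cdot)$ that implement $f$. The plays at $P^1,P^2,P^3$ have different outcomes, so they have a last common history $h$, which is not terminal. The agent who moves at $h$ does not choose the same action in all three plays. Her preference therefore varies across the profiles, so she is one of $1,2,3$. By the rotational symmetry of the table, we may assume that she is agent $1$.

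Agent $1$ uses only $\mathcal{S}_1(Q^2)$ and $\mathcal{S}_1(Q^3)$ in these plays. Thus $h$ is on the path of both strategies, and they select different actions there. From $h$, the first can lead to $f_1(P^2)=o_1$ and the second to $f_1(P^3)=o_3$. But $Q^2$ ranks $o_3$ above $o_1$, so $\mathcal{S}_1(Q^2)$ is not obviously dominant at $Q^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:domain}
A rich domain that contains no Condorcet cycle is single-peaked.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:path}
\text{if } (x,y,z) \text{ is a path, then no preference in } \mathcal{D} \text{ ranks } y \text{ below both } x \text{ and } z.
\end{equation}
Otherwise, interchanging $x$ and $z$ if necessary, some preference ranks the three objects as $xzy$. Since $y\sim z$, another ranks them as $zyx$. Since $x\sim y$, a third ranks them as $yxz$. These form a Condorcet cycle, which proves \eqref{eq:path}.

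Let $<$ be the order in which one of the two reversed preferences lists the objects, and write $x_1<\dots<x_n$. Applying \eqref{eq:path} to both reversed preferences shows that the middle term of any path $(x,y,z)$ lies between $x$ and $z$. Hence every path is monotone with respect to $<$. A monotone path from $x_t$ to $x_{t+1}$ has no intermediate term, so
\[
x_1\sim x_2\sim\dots\sim x_n .
\]

Now take any preference in $\mathcal{D}$, with top object $x_p$. If $p<n$, it ranks $x_p$ above $x_{p+1}$. Whenever it ranks $x_{t-1}$ above $x_t$, with $t<n$, it also ranks $x_t$ above $x_{t+1}$, by \eqref{eq:path}. So objects become successively worse to the right of $x_p$. The same argument applies to the left of $x_p$, and the preference is single-peaked with respect to $<$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ashlagi and Gonczarowski(2018)]{AG2018}
\textsc{Ashlagi, I. and Y.~A. Gonczarowski} (2018): ``Stable matching mechanisms are not obviously strategy-proof,'' \emph{Journal of Economic Theory}, 177, 405--425.

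\bibitem[Bade(2019)]{B2019}
\textsc{Bade, S.} (2019): ``Matching with single-peaked preferences,'' \emph{Journal of Economic Theory}, 180, 81--99.

\bibitem[Chatterji et~al.(2013)]{CSS2013}
\textsc{Chatterji, S., R. Sanver, and A. Sen} (2013): ``On domains that admit well-behaved strategy-proof social choice functions,'' \emph{Journal of Economic Theory}, 148, 1050--1073.

\bibitem[Li(2017)]{L2017}
\textsc{Li, S.} (2017): ``Obviously strategy-proof mechanisms,'' \emph{American Economic Review}, 107, 3257--3287.

\bibitem[Liu and Zeng(2025)]{LZ2025}
\textsc{Liu, P. and H. Zeng} (2025): ``Equity in obviously strategy-proof exchange,'' arXiv:2504.05678.

\bibitem[Ma(1994)]{M1994}
\textsc{Ma, J.} (1994): ``Strategy-proofness and the strict core in a market with indivisibilities,'' \emph{International Journal of Game Theory}, 23, 75--83.

\bibitem[Puppe(2018)]{P2018}
\textsc{Puppe, C.} (2018): ``The single-peaked domain revisited: A simple global characterization,'' \emph{Journal of Economic Theory}, 176, 55--80.

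\bibitem[Pycia and Troyan(2023)]{PT2023}
\textsc{Pycia, M. and P. Troyan} (2023): ``A theory of simplicity in games and mechanism design,'' \emph{Econometrica}, 91, 1495--1526.

\bibitem[Sen(1966)]{S1966}
\textsc{Sen, A.~K.} (1966): ``A possibility theorem on majority decisions,'' \emph{Econometrica}, 34, 491--499.

\bibitem[Shapley and Scarf(1974)]{SS1974}
\textsc{Shapley, L. and H. Scarf} (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

\end{thebibliography}

\end{document}
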